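# A short proof that the index of reducibility of powers of an ideal is polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuong, Quy and Truong proved that the number of irreducible components of $I^nM$ is eventually a polynomial in $n$, and bounded its degree by the big height and the analytic spread. We give a short proof from textbook facts. It rests on one observation: the socle dimensions of $M/I^{n+1}M$ and $I^nM/I^{n+1}M$ differ by a nonnegative integer that is eventually nonincreasing. We also give short proofs of the other main results of their paper.

## 1. Introduction

Throughout, $R$ is a commutative Noetherian ring and $M$ is a finitely generated $R$-module. A proper submodule is *irreducible* if it is not the intersection of two strictly larger submodules. The *index of reducibility* $\operatorname{ir}_M(N)$ is the number of terms in an irredundant expression of $N$ as an intersection of irreducible submodules.

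Fix an ideal $I$ with $IM\ne M$. (If $IM=M$, then $\operatorname{ir}_M(I^nM)=0$ for all $n$.) Put
$$S=\bigoplus_{n\ge0}I^n/I^{n+1},\qquad G=\bigoplus_{n\ge0}G_n,\qquad G_n=I^nM/I^{n+1}M.$$
Then $G$ is a finitely generated module over the Noetherian ring $S$. The *big height* and the *analytic spread* of $I$ on $M$ are
$$b=\max\{\dim M_{\mathfrak p}:\mathfrak p\text{ minimal in }\operatorname{Supp}(M/IM)\},$$
$$\ell=\max\{\dim G/\mathfrak mG:\mathfrak m\text{ maximal in }\operatorname{Supp}(M/IM)\}.$$
In [CQT], the second maximum runs over the maximal ideals that contain an associated prime of $M/I^nM$ for large $n$. These are the same maximal ideals, since $\operatorname{Supp}(M/I^nM)=\operatorname{Supp}(M/IM)$.

**Theorem 1** ([CQT, Theorem 4.1]). *There is a polynomial $\operatorname{Ir}\in\mathbb Q[t]$ such that $\operatorname{ir}_M(I^nM)=\operatorname{Ir}(n)$ for all large $n$, and*
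$$b-1\le\deg\operatorname{Ir}\le\max\{\ell-1,0\}.$$

The upper bound is printed as $\ell-1$ in [CQT]. The two statements agree unless $\ell=0$, and in that case the correction is necessary. For example, if $R=M$ is a field and $I=0$, then $\ell=0$ and $\operatorname{Ir}=1$.

### Previous proofs

The proof in [CQT] uses four ingredients besides Hilbert polynomials:

1. The structure theory of injective hulls expresses $\operatorname{ir}$ as a sum of socle dimensions.
2. Brodmann's theorem [B] on the stability of $\operatorname{Ass}(M/I^nM)$ controls the primes in this sum.
3. A formula of Schenzel, extended to modules, computes $I^{n+1}M:\mathfrak m$ for large $n$.
4. An additivity theorem for primary decompositions, proved using Yao's compatibility theorem [Y], is invoked for the lower bound.

The local step is also a case of Kodiyalam's theorem that the Bass numbers of $M/I^nM$ are eventually polynomial [K, Corollary 7]. Theodorescu [T, Corollary 4] proves a more general statement that includes the local upper bound. There are further extensions to coherent functors [BM, D+]. The proofs in [T] and [D+] use the Artin–Rees lemma to write the relevant module as $(U+I^{n-c}V)/I^{n-c}W$, and then analyse the length of such quotients.

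### What is new

Our contribution is the proof. Its main step, Lemma 3, makes it unnecessary to compute the socle of $M/I^nM$. It shows that the difference from a Hilbert function is the rank of a linear map $\pi_n$, and that $\pi_{n+1}$ factors through $\pi_n$.

None of the four ingredients above is used, and Brodmann's theorem becomes a corollary. The proof of polynomiality needs neither the Artin–Rees lemma nor derived functors. Besides basic properties of associated primes and localization, the proof of Theorem 1 quotes only two textbook theorems.

- **Hilbert's theorem** [BH, Theorem 4.1.3]. Let $T\neq0$ be a finitely generated graded module over a Noetherian graded algebra generated in degree one over an Artinian local ring. For large $n$, the length of $T_n$ is a polynomial of degree $\dim T-1$. The polynomial is zero if $\dim T=0$.
- **The dimension theorem** [M, §13; BH, §§4.5–4.6]. If $R$ is local and $M/IM\neq 0$ has finite length, then $\dim G=\dim M$. We need this only for the lower bound.

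Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 prove the remaining main results of [CQT] and are not needed for Theorem 1.

## 2. Counting components by socles

For an $R$-module $L$ and a prime $\mathfrak p$ with residue field $k(\mathfrak p)$, write
$$\operatorname{Soc}_{\mathfrak p}L=(0:_{L_{\mathfrak p}}\mathfrak p)=(0:_L\mathfrak p)_{\mathfrak p},\qquad s_{\mathfrak p}(L)=\dim_{k(\mathfrak p)}\operatorname{Soc}_{\mathfrak p}L.$$
The functor $\operatorname{Soc}_{\mathfrak p}$ is left exact. The nonzero elements of $\operatorname{Soc}_{\mathfrak p}L$ are, up to units, the fractions $x/1$ with $\operatorname{ann}x=\mathfrak p$. So on finitely generated modules, the number $s(L)=\sum_{\mathfrak p}s_{\mathfrak p}(L)$ is finite, positive for $L\ne0$, additive on direct sums, and monotone under inclusion.

**Lemma 2** ([CQT, Lemma 2.3]). $\operatorname{ir}_M(N)=s(M/N)$.

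The proof adapts the familiar argument for Goldie's uniform dimension.

*Proof.* We may assume $N=0$ and $M\neq0$.

Suppose first that $0$ is irreducible. If $x,y\in M$ have prime annihilators $\mathfrak p,\mathfrak q$, choose $0\ne ax=a'y\in Rx\cap Ry$. The annihilator of this element is both $\mathfrak p$ and $\mathfrak q$. Hence $\mathfrak p=\mathfrak q$ and $a,a'\notin\mathfrak p$, so $x/1$ and $y/1$ are proportional. Thus $s(M)=1$.

In general, let $0=N_1\cap\dots\cap N_t$ be an irredundant irreducible decomposition, and put $K_i=\bigcap_{j\ne i}N_j\ne0$. The embedding $M\to\bigoplus M/N_i$ sends $K_i$ into the $i$th summand. Therefore
$$\bigoplus K_i\subseteq M\hookrightarrow\bigoplus M/N_i.$$
Applying $s$ gives $t\le s(M)\le t$. ∎

## 3. Proof of Theorem 1

**Lemma 3.** *For every prime $\mathfrak p$, the nonnegative integers*
$$e_n=s_{\mathfrak p}(M/I^{n+1}M)-s_{\mathfrak p}(G_n)$$
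*are eventually nonincreasing, and hence eventually constant.*

*Proof.* After localizing, $R$ is local with maximal ideal $\mathfrak p$. We may assume $I\subseteq\mathfrak p$, since otherwise both terms vanish.

The graded submodule $Z=(0:_GS_+)$ is finitely generated and is killed by $S_+=\bigoplus_{n>0}S_n$. So there is $c\ge0$ with $Z_j=0$ for all $j\ge c$. For $n\ge c$, consider the natural map
$$\pi_n:\operatorname{Soc}_{\mathfrak p}(M/I^{n+1}M)\longrightarrow\operatorname{Soc}_{\mathfrak p}(M/I^cM).$$

We claim that $\ker\pi_n=\operatorname{Soc}_{\mathfrak p}G_n$. The inclusion $\supseteq$ is clear. Conversely, let $x\in I^cM$ satisfy $\mathfrak px\subseteq I^{n+1}M$. If $x\notin I^nM$, then $x\in I^jM\setminus I^{j+1}M$ for some $c\le j<n$. Since $Ix\subseteq I^{n+1}M\subseteq I^{j+2}M$, the class of $x$ in $G_j$ is a nonzero element of $Z_j$. This is a contradiction.

Thus $e_n=\operatorname{rank}\pi_n$. Since $\pi_{n+1}$ factors through $\pi_n$, we get $e_{n+1}\le e_n$. ∎

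The vanishing of $Z$ in high degrees is a classical device in the theory of superficial elements and asymptotic primes; see [Mc, Chapter I]. What we add is the comparison of ranks.

*Proof of Theorem 1.* **Polynomiality.** Put
$$T(\mathfrak p)=\operatorname{Soc}_{\mathfrak p}G=\bigoplus_n\operatorname{Soc}_{\mathfrak p}G_n.$$
This is a graded $S_{\mathfrak p}$-submodule of $G_{\mathfrak p}$ killed by $\mathfrak p$, so it is finitely generated over $S\otimes_Rk(\mathfrak p)$. An element of $G_{\mathfrak p}$ lies in $T(\mathfrak p)$ exactly when its annihilator contains $\mathfrak pS_{\mathfrak p}$. Hence
$$\operatorname{Ass}_{S_{\mathfrak p}}T(\mathfrak p)=\{PS_{\mathfrak p}:P\in\operatorname{Ass}_SG,\ P\text{ contracts to }\mathfrak p\text{ in }R\}.\tag{1}$$
In particular, the set $X=\{\mathfrak p:T(\mathfrak p)\ne0\}$ is finite and nonempty.

By left exactness, $s_{\mathfrak p}(M/I^{n+1}M)\le\sum_{j\le n}s_{\mathfrak p}(G_j)$, and the right side vanishes for $\mathfrak p\notin X$. Lemmas 2 and 3 therefore give a constant $e\ge0$ such that
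$$\operatorname{ir}_M(I^{n+1}M)=e+\sum_{\mathfrak p\in X}\dim_{k(\mathfrak p)}T(\mathfrak p)_n\qquad(n\gg0).$$
By Hilbert's theorem, this is eventually a polynomial. The summands are nonnegative and the total is positive, so
$$\deg\operatorname{Ir}=\max\{\delta-1,0\},\qquad\text{where }\ \delta=\max_{\mathfrak p\in X}\dim T(\mathfrak p).\tag{2}$$
It remains to show that $b\le\delta\le\ell$.

**Lower bound.** Let $\mathfrak p$ be minimal in $\operatorname{Supp}(M/IM)$. A power of $\mathfrak p$ kills $(G_0)_{\mathfrak p}$, and hence kills $G_{\mathfrak p}$, which is generated in degree zero. By (1), $T(\mathfrak p)$ and $G_{\mathfrak p}$ have the same associated primes. So $\dim T(\mathfrak p)=\dim G_{\mathfrak p}=\dim M_{\mathfrak p}$, and $\delta\ge b$.

**Upper bound.** Let $\mathfrak p\in X$ and choose a maximal ideal $\mathfrak m\supseteq\mathfrak p$. Both lie in $\operatorname{Supp}(M/IM)$. We have
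$$\operatorname{Supp}T(\mathfrak p)\subseteq\operatorname{Supp}G_{\mathfrak p}\cap V(\mathfrak pS_{\mathfrak p})=\operatorname{Supp}(G_{\mathfrak p}/\mathfrak pG_{\mathfrak p}).$$
Also, $(G_n)_{\mathfrak p}$ needs no more generators than $(G_n)_{\mathfrak m}$. By Nakayama's lemma, the Hilbert function of $G_{\mathfrak p}/\mathfrak pG_{\mathfrak p}$ is therefore at most that of $G/\mathfrak mG$. Thus
$$\dim T(\mathfrak p)\le\dim G_{\mathfrak p}/\mathfrak pG_{\mathfrak p}\le\dim G/\mathfrak mG\le\ell.\qquad∎$$

**Remarks.**

(a) For each $\mathfrak p\in X$, the function $s_{\mathfrak p}(M/I^nM)$ is eventually polynomial, so it is eventually zero or eventually positive. For $\mathfrak p\notin X$ it is identically zero. Hence $\operatorname{Ass}(M/I^nM)$ stabilizes, which is Brodmann's theorem.

(b) The module $T(\mathfrak p)$ and the local form of (2) already occur in the proof of [CQT, Lemma 4.2]. Combining (1) and (2) gives a global description of the exact degree: $\delta$ is the largest transcendence degree of $S/P$ over the image of $R$, as $P$ runs over $\operatorname{Ass}_SG$.

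## 4. Additivity over a primary decomposition

Let $N\subsetneq M$. For $\mathfrak p\in\operatorname{Ass}(M/N)$, let $\Lambda_{\mathfrak p}$ be the set of $\mathfrak p$-primary submodules that occur in irredundant primary decompositions of $N$. As in [CQT], such a decomposition has one component for each associated prime. If $\mathfrak p$ is not embedded, then $\Lambda_{\mathfrak p}$ has a single element, so the condition below concerns only the embedded primes.

**Theorem 4** ([CQT, Theorem 3.2]). *Let $N=Q_1\cap\dots\cap Q_t$ be an irredundant primary decomposition, where $Q_i$ is $\mathfrak p_i$-primary. Then $\operatorname{ir}_M(N)=\sum_i\operatorname{ir}_M(Q_i)$ if and only if each $Q_i$ is maximal in $\Lambda_{\mathfrak p_i}$.*

Our proof does not use Yao's theorem.

*Proof.* Assume $N=0$. By Lemma 2, the two sides of the equation are $\sum s_{\mathfrak p_i}(M)$ and $\sum s_{\mathfrak p_i}(M/Q_i)$. So it suffices to prove the following for $Q\in\Lambda_{\mathfrak p}$: the natural map
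$$\alpha_Q:\operatorname{Soc}_{\mathfrak p}M\to\operatorname{Soc}_{\mathfrak p}(M/Q)$$
is injective, and it is bijective exactly when $Q$ is maximal in $\Lambda_{\mathfrak p}$.

Let $K\ne0$ be the intersection of the other components in a decomposition containing $Q$. Then $Q$ embeds in $M/K$, and $\mathfrak p\notin\operatorname{Ass}(M/K)$. Hence $\ker\alpha_Q=\operatorname{Soc}_{\mathfrak p}Q=0$.

Suppose that $\alpha_Q$ is bijective and $Q\subseteq Q'\in\Lambda_{\mathfrak p}$. The natural map $\operatorname{Soc}_{\mathfrak p}(M/Q)\to\operatorname{Soc}_{\mathfrak p}(M/Q')$ equals $\alpha_{Q'}\alpha_Q^{-1}$, so its kernel $\operatorname{Soc}_{\mathfrak p}(Q'/Q)$ is zero. Since $\operatorname{Ass}(Q'/Q)\subseteq\{\mathfrak p\}$, we get $Q'=Q$.

Conversely, suppose that $Q$ is maximal in $\Lambda_{\mathfrak p}$. Choose a submodule $Q'\supseteq Q$ maximal subject to $Q'\cap K=0$. Then $K$ embeds in $M/Q'$ and meets every nonzero submodule of it nontrivially. So if $x\in M/Q'$ has prime annihilator $\mathfrak q$, then $ax\in K$ for some $a\notin\mathfrak q$. Hence $\operatorname{Soc}_{\mathfrak q}K=\operatorname{Soc}_{\mathfrak q}(M/Q')$ for every prime $\mathfrak q$.

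As $K$ also embeds in $M/Q$, it follows that $\operatorname{Ass}(M/Q')=\operatorname{Ass}K=\{\mathfrak p\}$. Thus $Q'\in\Lambda_{\mathfrak p}$, and so $Q'=Q$. Therefore $s_{\mathfrak p}(M/Q)=s_{\mathfrak p}(K)\le s_{\mathfrak p}(M)$, and $\alpha_Q$ is bijective. ∎

## 5. The Cohen–Macaulay criterion

Let $(R,\mathfrak m)$ be local, and put $d=\dim M$ and $H=H^d_{\mathfrak m}(M)$. We assume $d\ge1$, as the criterion is trivial for $d=0$. The module $H$ is Artinian, so $r=s_{\mathfrak m}(H)$ is finite.

For a parameter ideal $\mathfrak q=(x_1,\dots,x_d)$ of $M$, we use the standard description [BH, §3.5]
$$H=\varinjlim_t M/(x_1^t,\dots,x_d^t)M,$$
whose transition maps are multiplication by $x_1\cdots x_d$. Let $\theta:M/\mathfrak qM\to H$ be the canonical map. Call $l\ge1$ *admissible* if $\theta$ is surjective on socles whenever $\mathfrak q\subseteq\mathfrak m^l$. The integer $l$ in the statement of [CQT, Theorem 5.2] is admissible by its definition.

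**Theorem 5** ([CQT, Theorem 5.2]). *Admissible integers exist. For any admissible $l$, the following are equivalent.*

1. *$M$ is Cohen–Macaulay.*
2. *$\operatorname{ir}_M(\mathfrak q^{n+1}M)=r\binom{n+d-1}{d-1}$ for all parameter ideals $\mathfrak q$ and all $n\ge0$.*
3. *$\operatorname{ir}_M(\mathfrak qM)=r$ for all parameter ideals $\mathfrak q$.*
4. *$\operatorname{ir}_M(\mathfrak qM)=r$ for some parameter ideal $\mathfrak q\subseteq\mathfrak m^l$.*

Here we follow the outline of [CQT] and [MRS], and include proofs of the two results that [CQT] quotes. One is the existence of $l$, due to Goto and Sakurai [GS, Lemma 3.12]. The other is that injectivity of $\theta$ forces $x_1,\dots,x_d$ to be a regular sequence, an idea that goes back to Hartshorne [H].

*Proof.* **Existence of $l$.** For this part we may replace $R$ by $R/\operatorname{ann}M$, so that parameter ideals are $\mathfrak m$-primary. If $E$ is an injective resolution of $M$, then $H=\varinjlim_l H^d(0:_E\mathfrak m^l)$. Socles commute with direct limits and $r<\infty$. So for some $l$, the map $H^d(0:_E\mathfrak m^l)\to H$ is surjective on socles.

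Let $\mathfrak q\subseteq\mathfrak m^l$, and let $K^\bullet$ and $C^\bullet$ be the Koszul cochain complex and the Čech complex of $x_1,\dots,x_d$. Take $H^d$ of the natural maps
$$(0:_E\mathfrak m^l)\to K^\bullet\otimes E\to C^\bullet\otimes E.$$
This factors $H^d(0:_E\mathfrak m^l)\to H$ through $\theta$. Hence $l$ is admissible.

**(1)⇒(2).** The sequence $x_1,\dots,x_d$ is $M$-regular. The long exact sequence of local cohomology gives $H^{d-1}_{\mathfrak m}(M/x_1M)\cong(0:_Hx_1)$. Iterating, we get $M/\mathfrak qM\cong(0:_H\mathfrak q)$, so $s_{\mathfrak m}(M/\mathfrak qM)=r$.

For $I=\mathfrak q$ we have $G\cong(M/\mathfrak qM)[X_1,\dots,X_d]$ by [M, Theorem 16.2]. Thus $Z=0$ in the proof of Lemma 3, and we may take $c=0$. Then $e_n=0$ for all $n\ge0$, so
$$\operatorname{ir}_M(\mathfrak q^{n+1}M)=s_{\mathfrak m}(G_n)=r\binom{n+d-1}{d-1}.$$

**(2)⇒(3)⇒(4)** is immediate.

**(4)⇒(1).** The map $\theta$ is surjective on socles, and both socles have dimension $r$. Its kernel therefore has zero socle. The kernel also has finite length, so $\theta$ is injective.

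Suppose that $\sum_{|a|=n}x^au_a\in\mathfrak q^{n+1}M$, with $u_a\in M$ and $a\in\mathbb N^d$. Fix $a$. Every monomial of degree at least $n$, other than $x^a$, is divisible by some $x_i^{a_i+1}$. Hence $x^au_a\in(x_1^{a_1+1},\dots,x_d^{a_d+1})M$. Multiplying by $\prod_i x_i^{n-a_i}$ gives
$$(x_1\cdots x_d)^nu_a\in(x_1^{n+1},\dots,x_d^{n+1})M.$$
So $\theta$ kills the class of $u_a$, and $u_a\in\mathfrak qM$.

This says that $x_1,\dots,x_d$ is $M$-quasi-regular. A quasi-regular sequence in $\mathfrak m$ on a finitely generated module is regular [M, Theorem 16.3]. Hence $M$ is Cohen–Macaulay. ∎
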